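\documentclass[12pt]{article}
\usepackage{amsmath}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\Ima{\mathrm{Im}\,}
\title{A short proof of the classification of exceptional
solutions to Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
Eremenko, Gabrielov and Hinkkanen listed the solutions of
Painlev\'e~VI that omit $0$, $1$, $\infty$ and $t$. We obtain their list
from the elliptic form of the equation by two passages to the real
axis. The first proves the theorem of Earle which they quote.
The second replaces their algebraic and group-theoretic arguments
by the inequality $\zeta(3)<27/16$.

2020 AMS Class.: 34M55, 33E05. Keywords: Painlev\'e VI, Picard's
solutions, Schottky's theorem, Eisenstein series.
\end{abstract}

Consider the sixth Painlev\'e equation with complex parameters
$\alpha,\beta,\gamma,\delta$:
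\begin{equation}\label{pvi}
\begin{aligned}
\frac{d^2y}{dt^2}&=\frac{1}{2}\left(\frac{1}{y}+\frac{1}{y-1}+\frac{1}{y-t}
\right)\left(\frac{dy}{dt}\right)^2-
\left(\frac{1}{t}+\frac{1}{t-1}+\frac{1}{y-t}\right)\frac{dy}{dt}\\
&+\frac{y(y-1)(y-t)}{t^2(t-1)^2}\left[\alpha+\beta\frac{t}{y^2}+\gamma
\frac{t-1}{(y-1)^2}+\delta\frac{t(t-1)}{(y-t)^2}\right].
\end{aligned}
\end{equation}
Its solutions are multi-valued meromorphic functions in
$D=\C\backslash\{0,1\}$ \cite{HL}, and we count a germ together with all its
continuations as one solution. A solution is {\em exceptional} if
none of its branches takes any of the values $0,1,\infty,t$ at a point
$t\in D$.

For $(\alpha,\beta,\gamma,\delta)=(0,0,0,1/2)$ the general solution is due to
Picard \cite{Picard}. Exceptional solutions for the parameters
$(1/8,-1/8,1/8,3/8)$ and $(9/8,-1/8,1/8,3/8)$ were studied in
\cite{CKLW} and \cite{CKL}.
\vspace{.1in}

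The answer for all parameters, Theorem 1 below, was found by Eremenko,
Gabrielov and Hinkkanen \cite{EGH}. They quote a theorem of Earle to reduce
the problem to a linear relation between four values of $\wp'$.
Then they convert this relation to an equation of degree six,
enumerate the orbits of length at most six of the level $2$
congruence group with the help of a lemma of Mazzocco \cite{Mazz},
and factor the tripling formula for $\wp$.
\vspace{.1in}

The seven algebraic functions in Theorem 1, with the same families of
parameters, appear earlier in the work of Ben Hamed and Gavrilov
\cite[Table 1, 2A--3D]{BG}, who credit the curves to Doran.
They classify common solutions of two different equations (\ref{pvi})
by a case study of the ramification of such a curve of degree six.
Together with Earle's theorem this is another route to Theorem 1.
\vspace{.1in}

We keep the reduction from \cite{EGH}, but prove Earle's theorem, and then read
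off the solutions and their parameters directly from the series for $\wp'$.
The curve of degree six, the modular orbits and the tripling formula
are not needed. Apart from the change of variables recalled next and textbook
formulas for $\wp$, we use only the classical theorems of Schottky and Fatou.

For $\tau$ in the upper half-plane $H$, let $\wp(z)=\wp(z|\tau)$ be the
Weierstrass function of the lattice $\Lambda_\tau=\Z+\Z\tau$. Put
$$(\omega_0,\omega_1,\omega_2,\omega_3)=
\left(0,\frac12,\frac{\tau}{2},\frac{1+\tau}{2}\right),\qquad
Y(z)=\frac{\wp(z)-\wp(\omega_1)}{\wp(\omega_2)-\wp(\omega_1)}.$$
The substitution
\begin{equation}\label{change}
t=Y(\omega_3),\qquad y=Y(p(\tau))
\end{equation}
transforms (\ref{pvi}) into
\begin{equation}\label{elliptic}
p''(\tau)=-\frac{1}{4\pi^2}\sum_{k=0}^3\alpha_k\wp'(p(\tau)+\omega_k|\tau),
\end{equation}
where $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(\alpha,-\beta,\gamma,1/2-\delta)$,
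see \cite{Manin}.
Here $\tau\mapsto t$ is the universal covering $H\to D$, and $Y$ is an
unramified covering of $\C\backslash\{0,1,t\}$ by
$\C\backslash\frac12\Lambda_\tau$, depending holomorphically on $\tau$.
Since $H$ is simply connected, the exceptional solutions are exactly the
functions (\ref{change}) where $p$ is a holomorphic solution of
(\ref{elliptic}) in $H$, and $2p(\tau)\notin\Lambda_\tau$ for all $\tau\in H$.

Let $V$ be the space of functions $a+b\tau$ with real $a,b$, and
$\Lambda\subset V$ the lattice of those with integer $a,b$.
A non-zero element of $V$ has no zeros in $H$.
Throughout, $\tau=x+is$ with real $x,s$.

The first step is Earle's theorem, in the form used in \cite[Theorem A]{EGH}.
\vspace{.1in}

\noindent
{\bf Theorem A.} {\em If $p$ is holomorphic in $H$ and
$p(\tau)\notin\Lambda_\tau$ for all $\tau\in H$, then $p\in V$.}
\vspace{.1in}

{\em Proof.} By Schottky's theorem \cite[Ch. 1]{Ahlfors} and Cauchy's
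inequality, there is an absolute constant $C$ such that every holomorphic
$g:H\to\C\backslash\{0,1\}$ satisfies $s|g'(\tau)|\leq C$ at all points where
$|g(\tau)|\leq 1$.

Let $d(\tau)$ be the least $r$ for which the disk $|z|\leq r$ contains two
points of $\Lambda_\tau$ linearly independent over $\R$.
Every point of the plane is within distance $d(\tau)$ of $\Lambda_\tau$, and
\begin{equation}\label{d}
d(x+is)\leq 1+s,\qquad \lim_{s\to0}d(x+is)=0\quad\mbox{for irrational }x.
\end{equation}
For the inequality take the points $1$ and $\tau-\lfloor x\rfloor$. For the
limit take two non-proportional integer pairs $(m,n)$ with $|m+nx|$ as small as
we please.

Given a point of $H$, choose $\lambda,\ell\in\Lambda$ such that
$|p-\lambda|\leq|\ell|=d$ at this point. The function $g=(p-\lambda)/\ell$
omits $0$ and $1$ in $H$. As $sv'=\Ima v$ for all $v\in V$, we have
$$\Ima p-sp'=\Ima(g\ell)-g\,\Ima\ell-sg'\ell.$$
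At the given point the right side has modulus at most $Kd$, where $K=C+2$.
Write $u=\Ima p$, so that $p'=u_s+iu_x$. We have shown that
\begin{equation}\label{est}
|u-su_s|\leq Kd,\qquad s|u_x|\leq Kd\qquad\mbox{everywhere in }H.
\end{equation}
The first inequality says that $|(u/s)_s|\leq Kd/s^2$. Hence
$$|u(x+is)-su(x+i)|\leq Ks\int_s^1d(x+i\sigma)\frac{d\sigma}{\sigma^2},
\qquad 0<s\leq 1.$$
By (\ref{d}), the right side is at most $2K$, and it tends to $0$ with $s$
when $x$ is irrational. In particular, $u(x+is)\to0$ for such $x$.

Now fix a real $h$ and consider $u(\tau+h)-u(\tau)$. Its modulus is at most
$2K|h|$ for $s\geq1$, by the second inequality in (\ref{est}), and therefore at
most $2K|h|+4K$ for $s\leq 1$. So this is a bounded harmonic function
whose vertical limits vanish almost everywhere on $\R$. By Fatou's theorem,
a bounded harmonic function in $H$ is the Poisson integral of its vertical
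limits \cite[Ch. I]{Garnett}; thus our function is zero.
It follows that $u$ depends on $s$ only. Being harmonic with boundary limit
$0$, it equals $\nu s$ with a real constant $\nu$. Then $p-\nu\tau$ is
holomorphic and real, so it is a real constant. This proves Theorem~A.
\vspace{.1in}

Elements of $V$ satisfy $p''=0$. Consequently the exceptional solutions are the
functions (\ref{change}) for which $p\in V\backslash\frac12\Lambda$ and
\begin{equation}\label{rel}
\sum_{k=0}^3\alpha_k\wp'(p_k(\tau)|\tau)=0\quad\mbox{for all }\tau\in H,
\qquad\mbox{where}\quad p_k=p+\omega_k.
\end{equation}
From now on $\equiv$ is congruence modulo $\Lambda$, and the {\em order} of an
element of $V$ is its order in $V/\Lambda$, possibly infinite.
Since $2p\not\equiv0$, every $p_k$ has order at least $3$.

The second step is to solve (\ref{rel}).
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em Suppose that $p\in V\backslash\frac12\Lambda$ satisfies
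(\ref{rel}), and that $M=\max_j|\alpha_j|>0$.

a) If the order of $p_k$ is greater than $4$, then $|\alpha_k|<M$.

b) If the order of $p_k$ is $4$ and $p_l\equiv-p_k$, then $\alpha_k=\alpha_l$.}
\vspace{.1in}

{\em Proof.} The set $X=p+\frac12\Lambda$ is the disjoint union of the four
cosets $p_j+\Lambda$. Put $c(v)=\alpha_j$ for $v\in p_j+\Lambda$.
As $\wp'(z)=-2\sum_{\lambda\in\Lambda_\tau}(z+\lambda)^{-3}$, relation
(\ref{rel}) reads
$$\sum_{v\in X}c(v)v(\tau)^{-3}=0,$$
with an absolutely convergent series. Take a non-constant $w\in p_k+\Lambda$,
and let $x$ be its real zero. Multiply the series by $w(\tau)^3$, put
$\tau=x+is$, and let $s$ decrease from $1$ to $0$. The ratio $w/v$ equals $1/r$
if $v=rw$ with $r\in\R$, and tends to $0$ for all other $v$.
Moreover $|w(x+is)|=s|w(x+i)|$ and $|v(x+is)|\geq s|v(x+i)|$, so each term is
dominated by its modulus at $s=1$. In the limit,
\begin{equation}\label{line}
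\sum_{r\in\R:\ rw\in X}c(rw)r^{-3}=0.
\end{equation}
Notice that $rw\in X$ means $(r-1)w\in\frac12\Lambda$. It remains to choose $w$.

Suppose that $w=a+b\tau$ has infinite order. Then $a/b$ and $(a+1)/b$ cannot
both be rational, so we may assume that $a/b$ is irrational.
Only $r=1$ occurs in (\ref{line}), and $\alpha_k=0$.

Suppose that $w$ has finite order $N$. Then $Nw=m+n\tau$, where $n\neq0$ and
$\gcd(m,n,N)=1$. Adding to $w$ the product of the primes that divide $n$ but
not $m$, we achieve that $\gcd(m,n)=1$. Now $r$ in (\ref{line}) runs over the
numbers $1+jN/2$, $j\in\Z$. If $N\geq5$, then $|1+jN/2|\geq3|j|/2$ for
$j\neq0$, and
$$|\alpha_k|\leq 2M\sum_{j=1}^\infty\left(\frac{2}{3j}\right)^3
=\frac{16}{27}\,\zeta(3)M<M,$$
because $\zeta(3)<3/2$. This proves a). If $N=4$, then $r$ runs over the odd
integers, $rw\equiv\pm w$ according to the residue of $r$ modulo $4$, and
(\ref{line}) becomes
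$$(\alpha_k-\alpha_l)(1-3^{-3}+5^{-3}-\ldots)=0.$$
This proves b).
\vspace{.1in}

\noindent
{\bf Proposition 1.} {\em Let $p\in V\backslash\frac12\Lambda$, and suppose
that not all $\alpha_j$ are zero. Then (\ref{rel}) holds if and only if one of
the following conditions is satisfied:

(i) $2p\equiv\omega_k$, $\alpha_0=\alpha_k$ and $\alpha_i=\alpha_j$,
where $\{i,j,k\}=\{1,2,3\}$;

(ii) $3p\equiv\omega_k$ for some $k\in\{0,1,2,3\}$, and $\alpha_k=9\alpha_j$
for all $j\neq k$.}
\vspace{.1in}

{\em Proof.} In case (i) we have $p_k\equiv-p_0$ and $p_i\equiv-p_j$, so
(\ref{rel}) holds because $\wp'$ is odd. In case (ii) we have
$2p\equiv-p_k$, and the series for $\wp'$ gives
$$\sum_{j=0}^3\wp'(p_j)=8\wp'(2p)=-8\wp'(p_k).$$
Thus
\begin{equation}\label{nine}
9\wp'(p_k)+\sum_{j\neq k}\wp'(p_j)=0,
\end{equation}
and (\ref{rel}) follows.

Conversely, assume (\ref{rel}), and choose $k$ with the largest $|\alpha_k|$.
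By Lemma~1\,a), the order of $p_k$ is $3$ or $4$.
If it is $4$, then $2p$ is congruent to one of $\omega_1,\omega_2,\omega_3$.
All four $p_j$ then have order $4$ and form two opposite pairs as above, so
Lemma~1\,b) gives (i).
If it is $3$, then $3p\equiv\omega_k$, so (\ref{nine}) holds, and the other
three $p_j$ have order $6$. Subtract $\alpha_k/9$ times (\ref{nine}) from
(\ref{rel}). We get a relation of the form (\ref{rel}) in which only elements
of order $6$ can have non-zero coefficients. By Lemma~1\,a) all its
coefficients vanish, which is (ii).
\vspace{.1in}

We can now state and prove the classification. The functions (\ref{change})
with $p(\tau)=\mu+\nu\tau$ are known as {\em Picard's solutions}.
\vspace{.1in}

\noindent
{\bf Theorem 1} \cite{EGH}. {\em When $\alpha_0=\alpha_1=\alpha_2=\alpha_3=0$,
the exceptional solutions of (\ref{pvi}) are Picard's solutions with
$(\mu,\nu)\in\R^2\backslash(\frac12\Z)^2$.

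Each row of the following table defines one algebraic function $y(t)$, and this
function is an exceptional solution when the parameters are as indicated.
$$\begin{array}{ll}
\alpha_0=\alpha_1,\ \alpha_2=\alpha_3: & y=\sqrt{t},\\[2pt]
\alpha_0=\alpha_2,\ \alpha_1=\alpha_3: & y=1+\sqrt{1-t},\\[2pt]
\alpha_0=\alpha_3,\ \alpha_1=\alpha_2: & y=t+\sqrt{t^2-t},\\[2pt]
\alpha_0=9\alpha_1=9\alpha_2=9\alpha_3:\quad &
Q_0:=3y^4-4(t+1)y^3+6ty^2-t^2=0,\\[2pt]
\alpha_1=9\alpha_0=9\alpha_2=9\alpha_3: &
Q_1:=y^4-6ty^2+4t(t+1)y-3t^2=0,\\[2pt]
\alpha_2=9\alpha_0=9\alpha_1=9\alpha_3: &
Q_2:=y^4-4y^3+6ty^2-4t^2y+t^2=0,\\[2pt]
\alpha_3=9\alpha_0=9\alpha_1=9\alpha_2: &
Q_3:=y^4-4ty^3+6ty^2-4ty+t^2=0.
\end{array}$$
When some $\alpha_j\neq0$, there are no other exceptional solutions.
In particular, for non-zero parameters in one of the last four rows the
exceptional solution is unique.}
\vspace{.1in}

{\em Proof of Theorem 1.} If all $\alpha_j$ vanish, then (\ref{rel}) holds for
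every $p\in V\backslash\frac12\Lambda$, which is the first statement.
The parameters in the table are those of Proposition~1. So it remains to
express the congruences in (i) and (ii) in terms of $y=Y(p)$.
Both can be satisfied for each admissible $k$: take $p=\omega_k/2$ and
$p=\omega_k+1/3$, respectively.

In our normalization, the half-period and duplication formulas
\cite[Ch.~XX]{WW} are
$$Y(p+\omega_k)=T_k(y),\qquad Y(2p)=\frac{(y^2-t)^2}{4y(y-1)(y-t)},$$
where
$$T_0=y,\qquad T_1=\frac ty,\qquad T_2=\frac{y-t}{y-1},\qquad
T_3=\frac{t(y-1)}{y-t}.$$

If $2p\equiv\omega_k$, then $p+\omega_k\equiv-p$, so $T_k(y)=y$, as $Y$ is even.
For $k=1,2,3$ this reads
$$y^2=t,\qquad (y-1)^2=1-t,\qquad (y-t)^2=t^2-t.$$
These irreducible equations give the first three rows.

If $3p\equiv\omega_k$, then $2p\equiv-(p+\omega_k)$, so $Y(2p)=T_k(y)$.
For $k=0,1,2,3$ this says that $(y^2-t)^2$ is equal, respectively, to
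$$4y^2(y-1)(y-t),\qquad 4t(y-1)(y-t),\qquad 4y(y-t)^2,\qquad 4ty(y-1)^2.$$
Expanding, we get $Q_k=0$.

Finally, we check that the four roots of $Q_k$ are branches of one function.
The polynomial
$$-Q_0=(t+2y^3-3y^2)^2-4y^3(y-1)^3$$
is monic and quadratic in $t$, and $y^3(y-1)^3$ is not a square. So $Q_0$ is
irreducible, and its root $y_0=Y(1/3)$ has degree $4$ over $\C(t)$. The root
$Y(1/3+\omega_k)=T_k(y_0)$ of $Q_k$ generates the same field, so $Q_k$ is
irreducible too.

Uniqueness follows because non-zero parameters in one of the last four rows
satisfy the condition of no other row. This completes the proof.
\vspace{.1in}

{\bf Remarks.}
\vspace{.1in}

1. In the arXiv version of \cite{EGH}, the first statement of Theorem 1 is
printed with $\R^2\backslash\Z^2$. The half-integer pairs give
$y=0$, $1$ or $t$ identically and have to be removed, as is done earlier
in that paper.
\vspace{.1in}

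2. An unpublished elementary proof of Theorem A, contained in a letter of
Carleson, is mentioned in \cite{EGH}. We have not seen it, and it may overlap
with the proof above.
\vspace{.1in}

3. For rational $\mu,\nu$ the functions $\wp'(p_k(\tau)|\tau)$ are Eisenstein
series of weight~$3$, and the sum in (\ref{line}) is, up to a factor, the value
of their linear combination at a cusp. Testing linear relations between
Eisenstein series by such values goes back to Hecke \cite{Hecke}.
The choice of coprime $m,n$ in Lemma 1 is also a standard device of that theory.
The identification of the algebraic solutions with points of orders
$3$, $4$ and $6$ is in \cite{EGH}.

\end{document}
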